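\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\def\pr{{\bf P}}
\def\ex{{\bf E}}
\def\eps{\epsilon}
\def\la{\lambda}
\def\al{\alpha}
\def\tc{\tau_{\rm conn}}
\def\dto{\stackrel{d}{\longrightarrow}}

\title{Connectedness of a random graph evolving by degrees\\ via a balls-in-bins model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edges are added one at a time to $n$ isolated vertices, a missing pair $uv$ being chosen with probability proportional to $(d_u+\al)(d_v+\al)$, where $d_u$ and $d_v$ are the current degrees. Pittel conjectured in 2010 that for $\al>1$ the threshold for connectedness is $n^{1+1/\al}$ edges. We prove this by comparing the process with an allocation of balls in bins, and we find the limiting distribution of the time of connectedness for every $\al>0$. For $\al<1$ the graph stays disconnected until the number of missing edges is of order $n^{1+\al}$. We obtain corresponding results for $k$-connectedness, perfect matchings and Hamilton cycles, and locate the threshold for connectedness when the weights are raised to any positive power.
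\end{abstract}

\section{Introduction}\label{s:intro}

Let $n$ be a positive integer, let $\al,\gamma>0$ be constants, and put $f(j)=(j+\al)^\gamma$ and $N=\binom n2$. Starting from the empty graph $G_0$ on $n$ vertices, form $G_{m+1}$ by adding to $G_m$ one missing pair $uv$, chosen with probability proportional to $f(d_u)f(d_v)$, where $d_v$ is the degree of $v$ in $G_m$. We call $G_0,\dots,G_N$ the \emph{$f$-process}, and for $\gamma=1$ the \emph{linear process}. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability is $1-o(1)$ as $n\to\infty$.

Processes of this kind were proposed by Lov\'asz in 2002 (see~\cite{P}). Pittel~\cite{P} found when the giant component appears in the linear process. He also studied its multigraph version, in which loops and repeated edges are permitted, and for that version he found the threshold for connectedness.

\begin{theorem}[\cite{P}]
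The linear multigraph process with $m$ edges is a.a.s.\ connected if and only if $m/n^{1+1/\al}\to\infty$.
\end{theorem}

\begin{conjecture}[\cite{P}]\label{conj}
For $\al>1$, the threshold for connectedness of the linear process itself is also $n^{1+1/\al}$.
\end{conjecture}

Another conjecture in~\cite{P}, on the emergence of the giant component, was proved by Janson and Warnke~\cite{JW}. They transfer results from the multigraph to the graph when $m=O(n)$. At the threshold for connectedness the multigraph has polynomially many repeated edges, and that transfer does not apply. Limits of the dense multigraph version were found in~\cite{BCLSV,RS}. We know of no earlier result that locates the threshold for the graph process.

In this paper we adapt the balls-in-bins approach which Ruci\'nski and Wormald~\cite{RW} introduced to study saturation of the random $d$-process. Our first result confirms Conjecture~\ref{conj} in a sharper form.

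\begin{theorem}\label{t:pittel}
Let $\gamma=1$ and $\al>1$. If $m\sim xn^{1+1/\al}$ with $x>0$ fixed, then
$$\pr(G_m\mbox{ is connected})\to\exp\big(-(\al/2x)^\al\big).$$
\end{theorem}

This is a consequence of two theorems that cover every $\al>0$. Let $\tau_k$ be the least $m$ for which $G_m$ has minimum degree at least $k$.

\begin{theorem}\label{t:hit}
Let $\gamma=1$, and fix $\al>0$ and $k\ge1$. A.a.s.\ the process becomes $k$-connected at step $\tau_k$, becomes Hamiltonian at step $\tau_2$ and, for even $n$, acquires a perfect matching at step $\tau_1$.
\end{theorem}

To describe $\tau_k$ we need one definition. Let $\mu$ be the gamma distribution with density $x^{\al-1}e^{-x}/\Gamma(\al)$. Consider positive functions $D_x(s)$ of a real variable $s$, indexed by $x>0$, such that $e^{-s}D_x(s)\to x$ as $s\to-\infty$ and
\begin{equation}\label{ode}
\frac{D_x'(s)}{D_x(s)}=\int \frac{D_y(s)}{F(s)}\exp\Big(-\int_{-\infty}^s\frac{D_x(r)D_y(r)}{F(r)}\,dr\Big)d\mu(y),
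\qquad F(s)=\int D_x(s)\,d\mu(x).
\end{equation}
We show in Section~\ref{s:dense} that this system has exactly one solution, up to $\mu$-null sets, and that $F$ increases continuously and strictly from 0 to 1.

\begin{theorem}\label{t:law}
Let $\gamma=1$, fix $k\ge1$ and put $c_k=\binom{\al+k-1}{k-1}$. Let $Z$ be exponentially distributed with mean $1$.
\begin{enumerate}[(i)]
\item If $\al>1$, then $\tau_k/n^{1+1/\al}\dto\frac\al2(c_k/Z)^{1/\al}$.
\item If $\al=1$, then $\tau_k/N\dto F(\log(k/Z))$.
\item If $\al<1$, then $(N-\tau_k)/n^{1+\al}\dto\Gamma(1-\al)Z/c_k$.
\end{enumerate}
\end{theorem}

Thus for $\al<1$ an isolated vertex is still present when almost all pairs are edges. A stronger preference for high degrees might be expected to delay connectedness further. Our last result shows that the delay is greatest at $\gamma=1$. Let $\tc$ be the least $m$ for which $G_m$ is connected.

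\begin{theorem}\label{t:power}
Fix $\al>0$ and $\gamma>0$ with $\gamma\ne1$. A.a.s.\ $\tc=\tau_1$, and
$$\tc\sim\begin{cases}\dfrac n2\big((1-\gamma)\al^{-\gamma}\log n\big)^{1/(1-\gamma)}&\mbox{when }\gamma<1,\\[2mm] n&\mbox{when }\gamma>1.\end{cases}$$
\end{theorem}

Theorems~\ref{t:pittel} and~\ref{t:hit} are proved by the end of Section~\ref{s:hit}. Sections~\ref{s:dense} and~\ref{s:late} complete the proof of Theorem~\ref{t:law}, and Section~\ref{s:power} treats $\gamma\neq1$. Logarithms are natural. The letters $c$ and $C$ denote positive constants which may change from line to line. For random variables, ``a.a.s.\ $X\sim Y$'' means that $X/Y\to1$ in probability.

\subsection{The bin $f$-process}

In~\cite{RW} the vertices are bins, and an edge is a pair of balls dropped without regard to the edges already present. A pair that would form a loop or a repeated edge is bad and is not counted. The degrees can then be read from a much simpler allocation, once the effect of bad pairs on the relevant bins has been bounded. We follow this plan, and our Survival Lemma is named after its counterpart there.

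In the $d$-process the expected number of bad pairs is $O(\log n)$. Here there are polynomially many, and for $\al<1$ almost all pairs are bad by the time of connectedness. We therefore measure their effect separately for each bin, as a delay of that bin's clock. The simpler allocation is given by independent birth processes. This representation of an urn goes back to Athreya and Karlin~\cite{AK}, and was used for the multigraph in~\cite{JW}.

Take $n$ empty bins. If bin $v$ holds $d_v$ good balls, its \emph{weight} is $w_v=f(d_v)$. Put $S=\sum_vw_v$. Pairs of balls arrive in continuous time at rate $S/2$, and the two balls of a pair independently choose bin $v$ with probability $w_v/S$. The pair and its balls are \emph{good} if the two bins are distinct and no earlier pair chose the same two bins. Otherwise they are \emph{bad}. The good pairs up to time $t$ form a graph $G(t)$, with $m(t)$ edges.

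\begin{lemma}
The successive distinct values of $G(t)$ have the distribution of the $f$-process.
\end{lemma}
\begin{proof}
A missing pair $uv$ is added at rate $w_uw_v/S$, which is proportional to $f(d_u)f(d_v)$.
\end{proof}

We may therefore write $\tau_k=m(T_k)$, where $T_k$ is the first time at which $G(t)$ has minimum degree at least $k$. Define
$$b_v=\frac1S\Big(w_v+\sum_{u:\,uv\in G(t)}w_u\Big),\qquad b=\frac1S\sum_vw_vb_v,\qquad
\ell_v(t)=\int_0^tb_v,\qquad \ell(t)=\int_0^tb .$$
So $b_v$ is the probability that a ball falling into $v$ is bad, and $b$ is the probability that a pair is bad. The degree $d_v$ increases at rate $w_v(1-b_v)$, and $m$ at rate $S(1-b)/2$. We call $\ell_v$ the \emph{lag} of $v$.

\section{Vertex degrees and independent bins}\label{s:bins}

In this section $\gamma\le1$. Let $Y$ be the birth process which starts at 0 and moves from $j$ to $j+1$ at rate $f(j)$. It describes a bin in which every ball is counted.

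\begin{lemma}\label{l:clock}
On an extension of the probability space there are processes $Y_v$, each distributed as $Y$, such that $d_v(t)=Y_v(t-\ell_v(t))$ for all $v$ and $t$.
\end{lemma}
\begin{proof}
By the time change theorem~\cite{BN}, a counting process with unit jumps and a continuous, unbounded compensator is a Poisson process of rate 1 evaluated at that compensator. Apply this to $d_v$, continued as an independent birth process after the graph is complete. Let $E_0,E_1,\dots$ be the gaps of the Poisson process, and let $Y_v$ have holding times $E_j/f(j)$. While $d_v=j$, its compensator grows $f(j)$ times as fast as $t-\ell_v(t)$, which gives the identity.
\end{proof}

We do not claim that the $Y_v$ are independent. They are used only in union bounds and first moments, and conditioning on the past always refers to the history of $G(t)$. Write $\theta_v(j)$ for the time at which $Y_v$ reaches $j$.

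For $\gamma=1$ we use two classical facts. First, $e^{-t}Y_v(t)$ converges almost surely to a limit $\xi_v$ with distribution $\mu$. Second, $\pr(Y(t)=i)=\binom{\al+i-1}ie^{-\al t}(1-e^{-t})^i$. Hence, uniformly in $k$ and $t$,
\begin{equation}\label{nb}
\pr(Y(t)<k)=c_ke^{-\al t}\big(1-O(ke^{-t})\big).
\end{equation}
Note that $c_k\sim k^\al/\Gamma(\al+1)$ as $k\to\infty$.

\subsection{Bad pairs}

Throughout the paper let
$$K=\lceil\log^6n\rceil,\qquad t_1=\log(n/K^3).$$

\begin{lemma}\label{l:lin}
Let $\gamma=1$. A.a.s.\ the following hold uniformly in $v$ and $t\ge0$.
\begin{enumerate}[(a)]
\item $\xi_v\sim Ke^{-\theta_v(K)}$. If $d_v(t)\ge K$ then $w_v(t)\sim\xi_ve^{t-\ell_v(t)}$, and otherwise both of these quantities are at most $2K$.
\item $S(t)\sim\al ne^{t-\ell(t)}$.
\item $\ell_v(t_1)=o(1)$ and $\ell(t_1)=o(1)$.
\item $w_v(t)\le K^4S(t)/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
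For $j\ge K$ we have
$$\theta_v(j)-\theta_v(K)=\log(j/K)+O(1/K)+X_j,\qquad X_j=\sum_{i=K}^{j-1}\frac{E_i-1}{i+\al}.$$
Since $\ex e^{z(E_i-1)}\le e^{z^2}$ for $|z|\le1/2$, the martingale $X_j$ satisfies $\ex e^{\pm\sqrt KX_j}\le e^2$. By Doob's inequality,
$$\pr\Big(\sup_j|X_j|>K^{-1/4}\Big)=O\big(e^{-K^{1/4}}\big)=o(1/n).$$
So a.a.s.\ $Y_v(r)\sim Ke^{r-\theta_v(K)}$ uniformly in $v$ and $r\ge\theta_v(K)$. Letting $r\to\infty$ gives the first assertion of (a), and the others follow from Lemma~\ref{l:clock}.

The count $m$ increases at rate $(m+\al n/2)(1-b)$. As in Lemma~\ref{l:clock}, it is a birth process with rates $j+\al n/2$, evaluated at $t-\ell(t)$. By the same martingale estimate, a.a.s.\ this birth process reaches $j$ at time $\log(1+2j/(\al n))+o(1)$, uniformly in $j\ge0$. As $S=2m+\al n$, we obtain (b).

By (a), $\xi_v\le2K$ and $w_v(t)\le3Ke^t$. So, as long as $\ell(t)\le1$, (b) gives
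$$b_v\le(d_v+1)\max_uw_u/S\le CK^2e^t/n,$$
and $b$ has the same bound. The integral of this bound up to $t_1$ is $O(1/K)$. Hence $\ell$ does not reach 1 by time $t_1$, and (c) holds.

For $t\le t_1$ we now have $w_v/S=O(K/n)$. For $t\ge t_1$ we have $w_v\le n+\al$ and $S\ge S(t_1)\ge cn^2/K^3$. This proves (d).
\end{proof}

Call a state \emph{flat} if $\max_vw_v\le n^{-3/4}S$. By (d), the linear process is a.a.s.\ always flat.

\begin{lemma}\label{l:sub}
Let $\gamma<1$ and $y(t)=((1-\gamma)t)^{1/(1-\gamma)}$. A.a.s.\ the process is flat up to time $\log^2n$. If $t=a\log n$ with $a>0$ fixed, then a.a.s.\ all degrees in $G(t)$ are $O(y(t))$, and all but $o(n)$ of them are $(1+o(1))y(t)$.
\end{lemma}
\begin{proof}
Comparison with a Poisson process of rate $f(j)$ gives $\pr(Y(t)\ge j)\le(ef(j)t/j)^j$. For $t\ge a\log n$ and $j=\lceil Cy(t)\rceil$ with $C$ large, this is at most $e^{-j}=o(1/n)$. As $d_v(t)\le Y_v(t)$, the bound on the degrees follows.

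Taking $t=\log^2n$ and using $S\ge f(0)n$, we find that a.a.s.\ $w_v/S$ and $\ell_v$ are at most $n^{-1+o(1)}$ up to that time, for all $v$. This gives flatness. Finally, $\theta_v(j)$ has mean $(1+o(1))j^{1-\gamma}/(1-\gamma)$ and variance of smaller order than the square of its mean. Hence $Y(t)/y(t)\to1$ in probability. The last assertion follows from Lemma~\ref{l:clock} and Markov's inequality.
\end{proof}

\subsection{Survival of vertices of small degree}

Any fixed number of bins with few good balls behave independently, up to a small \emph{relative} error. This remains true when most pairs are bad. We write $[x]_j=x(x-1)\cdots(x-j+1)$.

\begin{lemma}[Survival Lemma]\label{l:surv}
Let $1\le k\le K$ and $0\le t\le\log^2n$ depend on $n$, and put $\pi=\pr(Y(t)<k)$. Let $X$ be the number of vertices of degree less than $k$ in $G(t)$. If $n\pi\to a<\infty$, then $X$ is asymptotically Poisson with mean $a$. If $n\pi\to\infty$, then a.a.s.\ $X\sim n\pi$.
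\end{lemma}
\begin{proof}
Let $(d_v^*)$ agree with $(d_v)$ until the first state that is not flat, and evolve afterwards as independent birth processes with rates $f$. The corresponding count $X^*$ a.a.s.\ equals $X$.

Put $\phi(r,i)=\pr(Y(t)<k\mid Y(r)=i)$. This is non-increasing in $i$, vanishes for $i\ge k$, and satisfies
\begin{equation}\label{back}
\partial_r\phi(r,i)+f(i)\big(\phi(r,i+1)-\phi(r,i)\big)=0 .
\end{equation}
Take a set $A$ of $j$ vertices, with $j$ fixed, and let $\Psi(r)=\prod_{v\in A}\phi(r,d^*_v(r))$.

Suppose that flatness has not yet failed and $\Psi>0$. Then each $v\in A$ has $w_v=O(K)$ and $b_v\le Kn^{-3/4}$. So the rate at which $v$ gains an edge to a vertex outside $A$ is $w_v+O(K^2n^{-3/4})$, and edges inside $A$ appear at rate $O(Kn^{-3/4})$. Each jump changes $\Psi$ by at most $\Psi$. By~\eqref{back}, the drift of $\Psi$ is $O(K^2n^{-3/4})\Psi$. In all other circumstances the drift is 0. Therefore
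$$\pr\big(d_v^*(t)<k\mbox{ for all }v\in A\big)=\ex\Psi(t)=\Psi(0)\exp\big(O(K^2n^{-3/4}t)\big)\sim\pi^j .$$
Thus $\ex[X^*]_j\sim(n\pi)^j$. The two conclusions follow by the method of moments and by Chebyshev's inequality.
\end{proof}

We have $T_k\le t$ exactly when $X=0$. Taking $t=(\log n+z)/f(0)$ with $z$ fixed, we obtain
\begin{equation}\label{T}
c_kne^{-\al T_k}\dto Z\quad(\gamma=1),\qquad\quad ne^{-f(0)T_1}\dto Z\quad(\gamma<1).
\end{equation}

\begin{corollary}\label{c:xi}
Let $\gamma=1$. Suppose that $x>0$ is fixed, or that $x\to0$ with $nx^\al\to\infty$. Then a.a.s.\ $|\{v:\xi_v\le x\}|\sim n\mu((0,x])$. Moreover, a.a.s.\ $\sum_v\xi_v^2\le Cn$.
\end{corollary}
\begin{proof}
Put $r=\log(K/x)$ and assume the conclusions of Lemma~\ref{l:lin}. If $d_v(r)\ge K$, then $\theta_v(K)\le r$, so $\xi_v\ge(1-o(1))x$. If $d_v(r)<K$, then $\ell_v(r)\le Kn^{-3/4}r=o(1)$. In this case $\theta_v(K)\ge r-o(1)$, so $\xi_v\le(1+o(1))x$.

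Also $\pr(Y(r)<K)\sim\mu((0,x])$. For fixed $x$ this follows from the convergence of $e^{-r}Y(r)$, and for $x\to0$ from~\eqref{nb}. Apply the Survival Lemma with $x$ replaced by $(1\pm\delta)x$, and let $\delta\to0$, to get the first assertion.

In particular, the empirical distribution of the $\xi_v$ tends to $\mu$ in probability. The terms of $n^{-1}\sum_v\xi_v^2$ with $\xi_v>R$ have total expectation $\int_R^\infty x^2d\mu$, which is small for large $R$. So $n^{-1}\sum_v\xi_v^2\to\int x^2d\mu$ in probability.
\end{proof}

\section{From minimum degree to connectedness}\label{s:hit}

We still allow any $\gamma\le1$. Fix $k\ge1$ and constants $f(0)<g<g'<f(1)$. Choose $\eps>0$ so small that
$$g\big(1/f(0)-\eps\big)>1\qquad\mbox{and}\qquad4\eps<\min\{1,1/f(0)\}.$$
For a large constant $\omega$ put
$$t_0=\eps\log n,\qquad T_\pm=(\log n\pm\omega)/f(0).$$
The \emph{core} $V_0$ consists of the vertices whose degree at time $t_0$ is at least $K$ if $\gamma=1$, and at least $y(t_0)/2$ if $\gamma<1$. The other vertices are \emph{outer}, and $n_0$ is their number.

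Suppose that after time $t_0$ an edge is added between an outer vertex $v$ and a core vertex $u$. We make $u$ an \emph{anchor} of $v$, provided that $v$ has fewer than $k$ anchors and $u$ is not yet an anchor of any vertex.

\begin{lemma}\label{l:anchor}
For every $\omega$ and $\delta>0$ there is a constant $C_0$ such that, with probability at least $1-\delta-o(1)$,
\begin{enumerate}[(a)]
\item at time $T_--1$ at most $C_0$ outer vertices have fewer than $k$ anchors;
\item throughout $[T_-,T_+]$ every outer vertex $v$ has $\min\{d_v,k\}$ anchors.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\gamma=1$, then a.a.s.\ $n_0=n^{1-\al\eps+o(1)}$ by the Survival Lemma, and $\max_v w_v/S\le K^4/n$. If $\gamma<1$, then by Lemma~\ref{l:sub} a.a.s.\ $n_0=o(n)$, and $\max_v w_v/S=O(1/n)$ on $[t_0,T_+]$. So for some $\eta=o(1)$, a.a.s.\ throughout $[t_0,T_+]$ every set of at most $(k+1)n_0+n^{1/4}$ vertices has total weight at most $\eta S$. We stop the process if this property or flatness fails. The estimates below concern events that occur before it is stopped.

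Let $v$ be an outer vertex with fewer than $k$ anchors. A vertex that cannot become its next anchor is outer, or is already an anchor, or was adjacent to $v$ at time $t_0$. These vertices have total weight at most $\eta S$. So $v$ gains anchors at rate at least $(1-\eta)w_v$, and other edges at rate at most $\eta w_v$. Once $v$ is not isolated, the first rate is at least $g'$. The probability that it still has fewer than $k$ anchors after a further time $s$ is then at most $\pr({\rm Po}(g's)<k)\le Ce^{-gs}$.

By flatness, a given vertex is isolated at time $r\le T_+$ with probability at most $2e^{-f(0)r}$. For a large integer $R$, call a vertex \emph{late} if it is isolated at time $T_--R$. Classify the other outer vertices by the time of their first edge, which lies before $t_0$ or in $(T_--i-1,T_--i]$ for some $i\ge R$. The expected number of them with fewer than $k$ anchors at time $T_--1$ is at most
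$$Cne^{-g(T_--t_0)}+C\sum_{i\ge R}ne^{-f(0)(T_--i)}e^{-gi}=o(1)+O\big(e^{\omega-(g-f(0))R}\big).$$
Choose $R$ to make the last term less than $\delta/2$.

The expected number of late vertices is at most $2e^{\omega+f(0)R}$. So, for suitable $C_0$, there are at most $C_0$ of them with probability at least $1-\delta/2$. This gives (a). While a late vertex has degree less than $k$, it gains edges that do not give it an anchor at rate at most $\eta f(k)$. The interval $[T_--R,T_+]$ has bounded length, so a.a.s.\ no late vertex gains such an edge in it. This gives (b).
\end{proof}

We also need a binomial random graph inside the core. To generate $G(t)$, we may give each pair $uv$ an independent Poisson process of intensity 1 on $[0,\infty)^2$, and add $uv$ at the first of its points $(t,z)$ with $z\le w_uw_v/S$. For $q>0$ and an interval $I\subseteq[t_0,T_-]$, let $H(I,q)$ be the graph on $V_0$ formed by the pairs having a point in $I\times[0,q]$. Given the history before $I$, this is a binomial random graph with edge probability $1-e^{-q|I|}$. It is a subgraph of $G(T_-)$ whenever
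\begin{equation}\label{rate}
w_uw_v/S\ge q\quad\mbox{throughout $I$, for all $u,v\in V_0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:hit}]
Put $t'=\min\{T_--1,t_1\}$. By Lemma~\ref{l:lin}, a.a.s.\ all core vertices have $w_v(t')\ge e^{t'-t_0}$, and $S(T_-)\le CnK^3e^{t'}$. By the choice of $\eps$, condition~\eqref{rate} therefore holds a.a.s.\ with $I=[T_--1,T_-]$ and $q=n^{-1+\eps}$. Write $H=H(I,q)$.

By~\eqref{T} and Lemma~\ref{l:anchor}, outside an event of arbitrarily small probability we have $T_k\in[T_-,T_+]$ and both (a) and (b). Then every outer vertex has $k$ anchors at time $T_k$.

The graph $H$ is a.a.s.\ $k$-connected (see~\cite{B}). Adding a vertex with $k$ neighbours in a $k$-connected graph preserves $k$-connectedness. So $G(T_k)$ is $k$-connected.

For Hamilton cycles take $k=2$, and condition on the history up to time $T_--1$. Let $\cal M$ be any fixed set of disjoint pairs in $V_0$. We claim that, with probability at least $1-2^{-n^{\eps/2}}$, the graph $H\cup\cal M$ has a Hamilton cycle that uses every pair in $\cal M$.

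Indeed, $H$ can be coupled so as to contain the underlying graphs of $\lceil n^{\eps/2}\rceil$ independent binomial random digraphs with arc probability $n^{-1+\eps/4}$. In each digraph, replace every pair $\{u,u'\}\in\cal M$ by one vertex, which keeps the arcs into $u$ and the arcs out of $u'$. The result is a binomial random digraph on at least $|V_0|/2$ vertices with the same arc probability. By~\cite{AV}, a random digraph on $r$ vertices with arc probability at least $C\log r/r$ is a.a.s.\ Hamiltonian. So each digraph provides the required cycle with probability at least $1/2$, and the claim follows.

By (a), the set of pairs of anchors at time $T_2$ arises from a known set by adding at most $C_0$ pairs. By the union bound, a.a.s.\ the required cycle exists for all these $O(n^{2C_0})$ choices of $\cal M$. Replacing each pair of anchors by the path through its outer vertex gives a Hamilton cycle of $G(T_2)$.

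For perfect matchings take $k=1$, and match each outer vertex to its anchor. The remaining set has even size $n-2n_0$, and there are $O(n^{C_0})$ possibilities for it. By the same estimate, a.a.s.\ each of them spans a Hamiltonian subgraph of $H$. This completes the matching.

Finally, none of the three properties can hold before the minimum degree reaches the stated value.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:law}(i) and~\ref{t:pittel}]
For $\al>1$, \eqref{T} shows that a.a.s.\ $T_k\le t_1$. By Lemma~\ref{l:lin}(b) and (c), a.a.s.
$$\tau_k=\tfrac12\big(S(T_k)-\al n\big)\sim\tfrac12\al ne^{T_k}.$$
Now~\eqref{T} gives Theorem~\ref{t:law}(i). By Theorem~\ref{t:hit}, the probability in Theorem~\ref{t:pittel} tends to $\pr\big(\frac\al2Z^{-1/\al}\le x\big)=\exp(-(\al/2x)^\al)$.
\end{proof}

\section{The number of edges in the dense stage}\label{s:dense}

In this section and the next, $\gamma=1$. For $\al\le1$ we have to follow $m(t)$ beyond $t_1$, into the range where the lags matter. Put $x_v(t)=\xi_ve^t/n$. By Lemma~\ref{l:lin}(a), a.a.s.
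\begin{equation}\label{D}
w_v(t)/n=x_v(t)e^{-\ell_v(t)}+o(1)\quad\mbox{uniformly in $v$ and $t$.}
\end{equation}

\subsection{Bounds on the lag}

\begin{lemma}\label{l:lag}
There are constants $c,C$ such that a.a.s., uniformly in $v$ and $t\le\log^2n$,
$$S(t)\ge cn\min\{e^t,n\}\qquad\mbox{and}\qquad\ell_v(t)\le C\sqrt{x_v(t)}+o(1).$$
If $s=s(n)\to\infty$, then a.a.s.\ $m(\log n+s)\sim N$.
\end{lemma}
\begin{proof}
For $t\le t_1$ both inequalities follow from Lemma~\ref{l:lin}. Let $t\ge t_1$ and $\|w\|^2=\sum_vw_v^2$. By Lemma~\ref{l:lin}(a) and Corollary~\ref{c:xi}, a.a.s.\ $\|w\|^2\le Cn\min\{e^t,n\}^2$ for all such $t$. Two applications of the Cauchy--Schwarz inequality give
$$b_v\le\frac{\sqrt{d_v+1}\,\|w\|}S,\qquad b\le\frac{\|w\|^2}{S^2}\Big(\sum_v(d_v+1)\Big)^{1/2}\le\frac{C\|w\|^2}{S^{3/2}}.$$
As long as $\ell(t)\le1$, Lemma~\ref{l:lin}(b) turns the second bound into $b\le C(e^t/n)^{1/2}$. Integrating, we see that $\ell(t)<1$ while $e^t/n$ is below a small constant. As $S$ is non-decreasing, the lower bound on $S$ follows. Consequently
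$$b_v\le C\sqrt{(d_v+1)/n}\le C\sqrt{x_v(t)}+C\sqrt{K/n},$$
and integration gives the bound on $\ell_v$.

By~\eqref{D}, at time $\log n$ we have $w_v/n\ge\xi_ve^{-C\sqrt{\xi_v}}-o(1)$. So by Corollary~\ref{c:xi}, for each $\delta>0$ there is $a>0$ such that a.a.s.\ all but $\delta n$ vertices then have weight at least $an$. From then on, each missing pair of such vertices is added at rate at least $a^2/2$. The last assertion follows by Markov's inequality.
\end{proof}

\subsection{The limiting density}

It is convenient to state~\eqref{ode} in terms of lags. Let $\cal X$ be the space of pairs $(\xi,\la)$, where $\xi>0$ and $\la:\mathbb R\to[0,\infty)$ is non-decreasing and 1-Lipschitz. Functions are given the topology of locally uniform convergence. For $(\xi,\la)\in\cal X$ and a probability measure $\nu$ on $\cal X$, define
$$D(s)=\xi e^{s-\la(s)},\qquad F(s)=\int D(s)\,d\nu,$$
$$J(s)=\int_{-\infty}^s\frac{D(r)\tilde D(r)}{F(r)}\,dr,\qquad B(s)=\int\big(1-e^{-J(s)}\big)\frac{\tilde D(s)}{F(s)}\,d\nu(\tilde\xi,\tilde\la),$$
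where a tilde refers to a second point of $\cal X$. Call $\nu$ a \emph{solution} if its first marginal is $\mu$ and, $\nu$-almost surely, $\la(s)=\int_{-\infty}^sB$ for all $s$. The solutions of~\eqref{ode} correspond to the solutions $\nu$ under which $\la$ is a function of $\xi$.

\begin{lemma}\label{l:unique}
There is at most one solution, and under it $\la$ is a function of $\xi$.
\end{lemma}
\begin{proof}
Take two solutions, possibly equal. Sample $(\xi,\la)$ and $(\xi,\la^*)$ from them with the same $\xi$, independently given $\xi$. It suffices to show that $\la=\la^*$ almost surely.

Fix $s_1$ and consider $s\le s_1$. Since $e^{-s}F(s)$ is positive and non-increasing, $F(s)\ge ce^s$. Hence $\tilde D/F\le C\tilde\xi$ and $J\le C\xi\tilde\xi e^s$. With $\rho(s)=\min\{1,\xi e^s\}$, it follows that
$$\min\{1,J\}\le C\rho\,(1+\tilde\xi),\qquad B\le C\rho,\qquad\la(s)\le C\xi e^s.$$
The same bounds hold for the starred quantities. Put
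$$\delta(s)=\sup_{r\le s}|\la(r)-\la^*(r)|,\qquad\eta(s)=\ex\big[(\xi+\xi^2)\delta(s)\big],$$
so that $\eta$ is bounded. Then $|\log(F/F^*)|\le C\eta$, and therefore
$$|\log(J/J^*)|\le\delta+\tilde\delta+C\eta,\qquad|\tilde D/F-\tilde D^*/F^*|\le C\tilde\xi(\tilde\delta+\eta).$$
The derivative of $1-e^{-J}$ with respect to $\log J$ is $Je^{-J}\le\min\{1,J\}$. Combining these bounds and integrating over the second point gives $|B-B^*|\le C\rho\,(\delta+\eta)$. Thus $\delta(s)\le C\int_{-\infty}^s\rho\,(\delta+\eta)$.

Since $\int_{-\infty}^{s_1}\rho\le\log(1+\xi)+C$, Gronwall's inequality yields
$$\delta(s)\le C(1+\xi)^C\int_{-\infty}^se^r\eta(r)\,dr.$$
All moments of $\mu$ are finite, so $\eta(s)\le C\int_{-\infty}^se^r\eta(r)\,dr$. A second application of Gronwall's inequality gives $\eta=0$.
\end{proof}

\begin{theorem}\label{t:density}
For every $\al>0$ the system~\eqref{ode} has a unique solution, and $F$ increases continuously and strictly from $0$ to $1$. For each fixed $s$, $m(\log n+s)/N\to F(s)$ in probability.
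\end{theorem}
\begin{proof}
Put $\la_v(s)=\ell_v(\max\{0,\log n+s\})$, and let $\nu_n$ be the empirical distribution of the points $(\xi_v,\la_v)$. By Corollary~\ref{c:xi}, Lemma~\ref{l:lag} and the Arzel\`a--Ascoli theorem, the random measures $\nu_n$ form a tight sequence. Let $\nu$ be a limit in distribution along a subsequence. Almost surely its first marginal is $\mu$, and it is supported on points with $\la(s)\le C(\xi e^s)^{1/2}$. In particular $\la(-\infty)=0$. By~\eqref{D}, we may also restrict all these measures to the closed set where $D\le2$. We show that $\nu$ is a solution.

Fix $-R<a<a'$ and consider times $t$ between $t_R=\log n-R$ and $\log n+a'$. Let $Q(t)$ be the adjacency matrix of the complement of $G(t)$. Define matrices $h$ and $P$ by
$$h_{uv}=w_uw_v/S,\qquad P_{uv}(t)=\exp\Big(-\int_{t_R}^th_{uv}\Big).$$
Write $\circ$ for the entrywise product, and $\|A\|=\max|x^{\sf T}Ay|$ over $x,y\in[-1,1]^n$. Then
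$$M(t)=Q(t)-Q(t_R)+\int_{t_R}^tQ\circ h$$
is a martingale. For $x,y\in\{-1,1\}^n$, the martingale $x^{\sf T}My$ has jumps of size at most 2. Its predictable variation is $O(n^2)$, since edges arrive at rate at most $S/2$. By Bernstein's inequality for martingales (see~\cite[Appendix B]{SW}), the probability that its absolute value ever exceeds $n^{7/4}$ is at most $2\exp(-cn^{3/2})$. There are $4^n$ choices of $x$ and $y$, so a.a.s.\ $\sup_t\|M(t)\|\le n^{7/4}$.

The matrix $\Delta=Q-Q(t_R)\circ P$ satisfies $\Delta(t)=M(t)-\int_{t_R}^t\Delta\circ h$. As $h$ has rank one, Lemma~\ref{l:lag} gives
$$\|\Delta\circ h\|\le\|\Delta\|\max_vw_v^2/S\le C_R\|\Delta\|.$$
By Gronwall's inequality, $\|\Delta\|=O(n^{7/4})$. By Lemma~\ref{l:lin}(b), $Q(t_R)$ has at most $Ce^{-R}n^2$ zero entries. Therefore a.a.s.\ $\|Q-P\|\le Ce^{-R}n^2$ throughout, with $C$ independent of $R$. Since $1-b_v=(Qw)_v/S$, for $t=\log n+s$ with $a\le s\le a'$ we get
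$$\frac1n\sum_v\big|1-b_v-(Pw)_v/S\big|\le\frac{\|Q-P\|\max_vw_v}{nS}\le C_ae^{-R}.$$

Define $B_R$ in the same way as $B$, but with the integral in $J$ starting at $-R$. By~\eqref{D}, $1-(Pw)_v/S$ is within $o(1)$ of $B_R(s)$ evaluated at $(\xi_v,\la_v)$ and $\nu_n$, uniformly in $v$ and $s$. So a.a.s.
$$\int\Big|\la(a')-\la(a)-\int_a^{a'}B_R\Big|\,d\nu_n\le C_a(a'-a)e^{-R}+o(1).$$
The integrand is bounded, and is jointly continuous in the point and the measure. Hence the inequality holds almost surely for $\nu$, without the $o(1)$. Let $R\to\infty$, so that $B_R$ increases to $B$, and let $a,a'$ range over the rationals. This shows that $\nu$ is a solution.

By Lemma~\ref{l:unique}, \eqref{ode} has a unique solution and $\nu_n$ converges to it in probability. By~\eqref{D}, $m(\log n+s)/N\to F(s)$. The right side of the first equation in~\eqref{ode} lies in $(0,1]$, so $F$ is continuous and strictly increasing, and $F(s)\le\al e^s$. Finally, $F(\infty)<1$ would contradict the last assertion of Lemma~\ref{l:lag} for $s(n)\to\infty$ slowly enough.
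\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:law}(ii)]
Here $c_k=k$, so $T_k-\log n\dto\log(k/Z)$ by~\eqref{T}. Since $m$ is monotone and $F$ is continuous, the convergence in Theorem~\ref{t:density} is uniform on bounded intervals. We may therefore substitute $s=T_k-\log n$.
\end{proof}

\section{Missing edges late in the process}\label{s:late}

Let $\gamma=1$ and $\al<1$. Fix a real $z$ and put
$$t=(\log n+z)/\al,\qquad t_2=\log n+\sqrt{\log n},\qquad t_3=\log n+2\sqrt{\log n}.$$
We first show that, once the graph is almost complete, each degree follows a logistic curve.

\begin{lemma}\label{l:logistic}
A.a.s., uniformly in $v$ and $r\in[t_3,t]$,
$$\frac{d_v(r)}n=\frac{x_v(r)}{1+x_v(r)}+o(1).$$
\end{lemma}
\begin{proof}
Write $u(r)=x_v(r)e^{-\ell_v(r)}$. This function is non-decreasing, and equals $d_v(r)/n+o(1)$ by~\eqref{D}. By Lemma~\ref{l:lag}, a.a.s.\ only $o(n^2)$ edges are missing at time $t_2$. From then on, the amounts by which the weights fall short of $n+\al$ add up to $o(n^2)$. Hence $b_v=d_v/n+o(1)=u+o(1)$, uniformly in $v$.

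Fix a small $\delta>0$. Whenever $r\ge t_2$ and $u(r)\ge\delta/2$, we have
\begin{equation}\label{logi}
(1/u)'=-(1-b_v)/u=-1/u+1+o(1).
\end{equation}
Let $r_0$ be the time at which $x_v=\delta$. For $r\le r_0$, both $u$ and $x_v/(1+x_v)$ lie in $[0,\delta]$. So suppose that $r>r_0$. By Lemma~\ref{l:lag}, $u(r_0)=\delta(1+O(\sqrt\delta))\ge\delta/2$.

If $r_0\ge t_2$, then solving~\eqref{logi} from $r_0$ gives
$$\frac1{u(r)}=\frac{e^{r_0-r}}{u(r_0)}+(1+o(1))(1-e^{r_0-r})=\big(1+O(\sqrt\delta)\big)\Big(1+\frac1{x_v(r)}\Big).$$
If $r_0<t_2$, then solving it from $t_2$ gives $u(r)=1+o(1)$ for $r\ge t_3$, while $x_v(r)\ge\delta e^{t_3-t_2}\to\infty$. As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{l:missing}
A.a.s.\ $N-m(t)\sim\Gamma(1-\al)e^{-z}n^{1+\al}$.
\end{lemma}
\begin{proof}
Put $\Lambda=e^{-z}n^\al$ and $U(a)=\{v:x_v(t)\le a\}$. The density of $\mu$ is at most $x^{\al-1}/\Gamma(\al)$, so
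\begin{equation}\label{U}
\ex|U(a)|\le\Lambda a^\al/\Gamma(\al+1)\quad\mbox{for all }a>0.
\end{equation}
For each fixed $a$, Corollary~\ref{c:xi} shows that a.a.s.\ $|U(a)|\sim\Lambda a^\al/\Gamma(\al+1)$. There are then only $O(\Lambda^2)=o(n\Lambda)$ pairs inside $U(a)$. So, by Lemma~\ref{l:logistic}, the number of missing pairs that meet $U(a)$ is a.a.s.
\begin{equation}\label{main}
\sum_{v\in U(a)}\frac n{1+x_v(t)}+o(n\Lambda)=n\Lambda\Big(\int_0^a\frac{x^{\al-1}\,dx}{\Gamma(\al)(1+x)}+o(1)\Big).
\end{equation}
As $a\to\infty$, the integral tends to $\Gamma(1-\al)$. It remains to show that few missing pairs avoid $U(a)$ when $a$ is large.

Choose constants $\al<\beta<\beta'<\sigma^2<1$ with $\sigma>0$, and $a_0$ with $a_0/(1+a_0)>\sigma$. Call a pair \emph{ready} if both of its vertices have degree at least $\sigma n$. Since $S\le n(n+\al)$, a missing ready pair is added at rate at least $\beta'$. By Lemma~\ref{l:logistic}, a.a.s.
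\begin{equation}\label{ready}
\mbox{for all $r\in[t_3,t]$, every pair not ready at time $r$ meets $U(a_0e^{t-r})$.}
\end{equation}

Let $i_1=\lfloor t-t_3\rfloor$. For $i<i_1$, let $P_i$ count the pairs that become ready in $(t-i-1,t-i]$. Let $P_{i_1}$ count the pairs that are ready at time $t-i_1$. Among the pairs counted by $P_i$, let $X_i$ be the number missing at time $t$.

The history up to time $t-i$ determines $P_i$, and given this history the expectation of $X_i$ is at most $e^{-\beta'i}P_i$. Fix a large integer $i_0$. By Markov's inequality, with probability $1-O(e^{-(\beta'-\beta)i_0})$ we have $X_i\le e^{-\beta i}P_i$ for all $i_0\le i\le i_1$. Together with~\eqref{ready}, this bounds the number of missing pairs that avoid $U(a_0e^{i_0})$ by
$$\sum_{i=i_0}^{i_1}X_i\le n\sum_{i\ge i_0}e^{-\beta i}|U(a_0e^{i+1})|+n^2e^{-\beta i_1}.$$
By~\eqref{U}, the first term on the right has expectation $O(n\Lambda e^{-(\beta-\al)i_0})$. The second is $o(n\Lambda)$, because $n\Lambda=n^2e^{-\al(t-\log n)}$ and $i_1\sim t-\log n\to\infty$. Take $a=a_0e^{i_0}$ in~\eqref{main} and let $i_0\to\infty$.
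\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:law}(iii)]
By monotonicity, Lemma~\ref{l:missing} holds uniformly for $z$ in a bounded interval. Substitute $z=\al T_k-\log n$, for which $e^{-z}\dto Z/c_k$ by~\eqref{T}.
\end{proof}

\section{Non-linear weights}\label{s:power}

In this section we prove Theorem~\ref{t:power}. The first case follows quickly from our earlier work.

\begin{proof}[Proof of Theorem~\ref{t:power} for $\gamma<1$]
We use the notation of Section~\ref{s:hit} with $k=1$. By Lemma~\ref{l:sub}, condition~\eqref{rate} holds a.a.s.\ with $I=[t_0,T_-]$ and $q=c(\log n)^{\gamma/(1-\gamma)}/n$. Then $nq|I|/\log n\to\infty$, so $H(I,q)$ is a.a.s.\ connected. By~\eqref{T} and Lemma~\ref{l:anchor}, with probability arbitrarily close to 1 we have $T_1\ge T_-$ and every outer vertex has an anchor at time $T_1$. Hence a.a.s.\ $\tc=\tau_1$.

Lemma~\ref{l:sub} also gives a.a.s.\ $m(a\log n)\sim ny(a\log n)/2$ for each fixed $a>0$. By~\eqref{T}, a.a.s.\ $T_1\sim\al^{-\gamma}\log n$. The formula for $\tc$ follows by monotonicity.
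\end{proof}

From now on $\gamma>1$. The process $Y$ explodes at the finite time $\zeta=\sum_{j\ge0}E_j/f(j)$. It is a familiar feature of superlinear attachment that the first vertex to explode dominates the others; see Oliveira and Spencer~\cite{OS} for growing trees. We show that here a leader emerges before any bad pair is likely to occur.

\begin{lemma}\label{l:leader}
Let $\delta>0$ be a sufficiently small constant, $L=\lceil n^\delta\rceil$ and $L'=\lceil L^{(\gamma-1)/(4\gamma)}\rceil$. A.a.s.\ the process reaches a graph with $o(n)$ edges in which one vertex has degree at least $L-1$ and all others have degree less than $L'$.
\end{lemma}
\begin{proof}
Put $\Phi(r)=\pr(\zeta\le r)$ and $\kappa=1/(\gamma-1)$. We first show that, for small $r$,
\begin{equation}\label{Phi}
\exp(-Cr^{-\kappa})\le\Phi(r)\le\exp(-cr^{-\kappa}).
\end{equation}
For large $x$ we have $\Phi(r)\le e^{xr}\prod_j(1+x/f(j))^{-1}\le\exp(xr-cx^{1/\gamma})$. Taking $x=(c/2r)^{\gamma\kappa}$ gives the upper bound. For the lower bound choose $j_0=\lceil Cr^{-\kappa}\rceil$ with $\sum_{j\ge j_0}1/f(j)\le r/4$. With probability at least $1/2$, the terms of $\zeta$ with $j\ge j_0$ sum to at most $r/2$. Since $r/j_0\ge cj_0^{-\gamma}$, the probability that each earlier term is at most $r/(2j_0)$ is at least $\prod_{j=1}^{j_0}c(j/j_0)^\gamma\ge e^{-Cj_0}$. This proves~\eqref{Phi}.

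Now take \emph{independent} copies $Y_1,\dots,Y_n$ of $Y$, and let $\zeta'<\zeta''$ be the first two explosion times. The jumps before $\zeta'$ form an urn, in which each ball chooses a bin holding $j$ balls with probability proportional to $f(j)$. By~\eqref{Phi} there are $a<a'$, both of order $(\log n)^{-1/\kappa}$, and a constant $c'>0$, such that
$$\Phi(a)\le n^{-2},\qquad\Phi(a')\ge n^{-1/2},\qquad\Phi(2a')\le n^{-c'}.$$
So a.a.s.\ $a\le\zeta'<\zeta''\le a'$.

A finite sum of independent exponential variables has a log-concave density, and hence a log-concave distribution function. Passing to the limit, $\log\Phi$ is concave. Its slope on $[a,\infty)$ is thus at most $2|\log\Phi(a/2)|/a\le\log^Cn$. The ratio $\Phi(\zeta')/\Phi(\zeta'')$ is uniform on $(0,1)$, being the ratio of the two smallest of $n$ independent uniform variables. Hence a.a.s.\ $\zeta''-\zeta'\ge\log^{-C-1}n$.

The time $X$ that $Y$ takes to explode from state $L'$ satisfies $\ex\exp((L')^{\gamma-1}X)=O(1)$. So a.a.s.\ this time is at most $(L')^{(1-\gamma)/2}$ for every bin. It follows that a.a.s.\ only one bin reaches $L'$ before time $\zeta'$.

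From state $j\ge1$, explosion occurs within time $Cj^{1-\gamma}$ with probability at least $1/2$. Hence
$$\pr(Y(a')\ge j)\le2\Phi(a'+Cj^{1-\gamma})\le2n^{-c'}+Ce^{-cj}.$$
Also $\pr(Y(a')\ge1)=o(1)$. Choose $\delta<1$ with $\delta(2\gamma+1)<c'$. Then $\ex(\min\{Y(a'),L\}+1)^{2\gamma+1}=1+o(1)$. By Markov's inequality there is $\eta=o(1)$ such that a.a.s., up to the time when a bin first holds $L$ balls,
\begin{equation}\label{mom}
\sum_v(Y_v+1)^{2\gamma+1}\le(1+\eta)n .
\end{equation}
In particular, at most $\eta n$ balls have been dropped by then.

Group the balls of the urn into consecutive pairs, as in~\cite{RW}. Suppose that the pairs so far coincide with those of the bin $f$-process, that all are good, and that~\eqref{mom} holds. The only difference in the rule for the next pair is that the urn updates the weight of the first bin before the second ball is dropped. So the next pairs can be coupled to be equal and good, except with probability at most
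$$\sum_v\frac{w_vf(d_v+1)}{S^2}+b\le\sum_v\frac{w_vf(d_v+1)+(d_v+1)w_v^2}{S^2}=O(1/n).$$
Here we used $2w_uw_v\le w_u^2+w_v^2$ and $S\ge f(0)n$. Over at most $\eta n$ pairs, the coupling fails with probability $o(1)$. The pairs completed by the time a bin first holds $L$ balls give the required graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power} for $\gamma>1$]
Start from the first graph of the kind described in Lemma~\ref{l:leader}, and let $u_0$ be its vertex of large degree. Continue with a new clock, under which each missing pair $uv$ is added at rate $w_uw_v/n$. This does not change the law of the sequence of graphs. For pairs avoiding $u_0$ use the Poisson processes of Section~\ref{s:hit}. Give each non-neighbour $v$ of $u_0$ an independent exponential variable $Z_v$ of mean 1, and add $u_0v$ when $\int w_{u_0}w_v/n$ reaches $Z_v$.

The expected time until $u_0$ is adjacent to every other vertex is at most
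$$\sum_{j=L-1}^{n-2}\frac n{f(0)f(j)(n-1-j)}=O(L^{1-\gamma}).$$
So a.a.s.\ this happens by time $r=L^{1-\gamma}\log n$.

Put $q=f(2L'+1)^2/n$, and let $H$ consist of the pairs avoiding $u_0$ that have a point in $[0,r]\times[0,q]$. By the choice of $L'$ we have $nqr=o(1)$. So a.a.s.\ $H$ has $o(n)$ edges and maximum degree less than $L'$. On this event, induction on the edges added shows that up to time $r$ all vertices other than $u_0$ have degree at most $2L'+1$, and every new edge avoiding $u_0$ lies in $H$. Thus there are $n+o(n)$ edges when $u_0$ becomes adjacent to all other vertices.

Finally, let $v^*$ maximise $Z_v$. It is uniform among the $n-o(n)$ non-neighbours of $u_0$, and independent of $H$. So a.a.s.\ it is isolated both in the starting graph and in $H$. It then keeps the least possible weight $f(0)$ until it is joined to $u_0$, and is therefore the last vertex to be joined to $u_0$. The edge $u_0v^*$ removes the last isolated vertex and makes the graph connected. Hence a.a.s.\ $\tc=\tau_1\sim n$.
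\end{proof}

\section{Concluding Remarks}

On the clock of the bin process, the last isolated vertex of the linear process disappears in the same way for every $\al$, by~\eqref{T}. The three cases of Theorem~\ref{t:law} arise because this moment comes before, during or after the period in which the graph fills up.

\begin{problem}
Find the distribution of $\tc$ in the linear process when $\al=\al(n)\to0$.
\end{problem}

For $\gamma>1$ the graph at step $\tc$ is a spanning star with $o(n)$ further edges, so it is far from having a perfect matching. Our argument says nothing about the later evolution.

\begin{problem}
For $\gamma>1$, estimate the number of edges at which the $f$-process first has a perfect matching, and the number at which it becomes Hamiltonian.
\end{problem}

\end{document}
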